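\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\lift}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
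\newcommand{\eps}{\varepsilon}
\newcommand{\uinc}{u^{\mathrm{inc}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Time domain scattering by composite media with polylogarithmically many boundary element solves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many boundary element systems must be solved to compute the acoustic wave scattered by a piecewise homogeneous medium up to time $T$. For convolution quadrature this number is at least proportional to $T$. We prove that an adaptive quadrature in the frequency variable needs only a power of $\log T$. This holds for every Lipschitz medium, however strongly it traps waves, and uniformly in the Galerkin space. For bandwidth $W$ in dimension $d$ the count is $W^d$ up to logarithms, and this power cannot be improved in general. For polygons with cross points and pulses of Gevrey class, the number and the size of the systems needed for accuracy $\eps$ are both bounded by powers of $\log(T/\eps)$.
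\end{abstract}

\section{Introduction}

The wave scattered by an object made of several homogeneous materials can be computed from integral equations on the material interfaces. Rieder, Sayas and Melenk~\cite{RSM} analyzed a fully discrete method of this kind for general Lipschitz subdomains, cross points included. It combines the formulation of von Petersdorff~\cite{vP} with Galerkin boundary elements and Runge-Kutta convolution quadrature~\cite{LO}. In the decoupled form of~\cite{BS}, the number of frequency domain systems to be solved is proportional to $T/k$, where $T$ is the final time and $k$ the time step. The time error is bounded by $T^2$ times a fixed power of $k$. The $p$-version of convolution quadrature~\cite{Rie} improves the dependence on the accuracy, but it too has to resolve the whole time interval. Long times are a natural concern for composite media, since a slow inclusion can trap waves by total internal reflection.

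For parabolic problems there is a well known remedy. The Laplace transform of the solution is holomorphic in a sector, so that the inversion contour can be bent into the left half plane, and $O(\log T\log(1/\eps))$ elliptic solves give accuracy $\eps$ on $[1,T]$; see~\cite{SST,LPS,SLL}. For waves no such sector exists. Already for a smooth, strictly convex inclusion, the poles of the transform may approach the imaginary axis faster than any power of the frequency~\cite{PV}. Little is known about the poles for Lipschitz media with cross points, or about the poles of a Galerkin discretization.

Frequency-time hybrid methods~\cite{ABL} evaluate the inverse transform by oscillatory quadrature and are efficient when the solution depends smoothly on the frequency. The accompanying decay theory~\cite{AB} assumes a polynomial bound for the resolvent. Trapping has recently been treated by subtracting computed resonances~\cite{BSa} and by moving to complex frequencies~\cite{WVGM}. Rational approximation of a fixed meromorphic solution map is analyzed in~\cite{BNP}. We know of no earlier bound for the number of solves that is sublinear in $T$, explicit in the bandwidth, and valid for all media and all Galerkin spaces.

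The main result of this paper, Theorem~\ref{thm:main}, is such a bound. Let $d\in\{2,3\}$ be the dimension. The part of the solution with frequencies up to $W$ can be computed on $[0,T]$, with accuracy $\eps$, from at most
\begin{equation}\label{eq:intro}
C\Big(W^d\log\big(1+T/W^{d-1}\big)+\log^2T\Big)\log(WT/\eps)
\end{equation}
boundary element systems. The constant does not depend on the Galerkin space, and nothing is assumed about trapping or resonances. For $T\le W^{d-1}$, \eqref{eq:intro} is the sampling count $WT$ up to a logarithm. Past that time the cost grows only through logarithms of $T$, as it does for the heat equation. The method is a standard one, namely adaptive bisection with Chebyshev interpolation and Filon weights (cf.~\cite{DGS}). Its stopping test compares two nested sets of nodes. Tests of this kind are usually heuristic. We prove that here the test cannot overlook a resonance, however narrow.

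Three further results follow. For polygonal media with cross points and pulses of Gevrey class, $hp$-boundary elements make the size of the systems polylogarithmic in $T/\eps$ as well (Theorem~\ref{thm:polygon}). No regularity of the solution has to be assumed. Secondly, the power $W^d$ is necessary for any method that represents the solution by linear combinations of computed fields (Proposition~\ref{prop:lower}). Thirdly, Lafontaine, Spence and Wunsch~\cite{LSW} bound the cut-off resolvent by $\omega^{5d/2+\eps}$ for all frequencies $\omega$ outside a set of small measure, and leave the best exponent open. Our estimates give $\omega^{d-1}\log^2\omega$ (Corollary~\ref{cor:most}).

The proof does not count resonances. As in~\cite{LS,RSM}, we view the Galerkin method as a self-adjoint transmission problem. If its resolvent is large near the scatterer at distance $\delta$ from the imaginary axis, then a spectral window of width $\delta$ carries a fixed amount of local mass. By a local Weyl bound there are only $O(W^d)$ such windows, whatever $\delta$ is. Across all other windows the resolvent can be continued by a Neumann series. The gluing used for this is that of Sj\"ostrand and Zworski~\cite{SZ} and Vodev~\cite{Vod}. The counting is close in spirit to the weak type bound for Borel transforms of measures~\cite{Loo}, and the Weyl bound iterates Caccioppoli's inequality as in~\cite{BH}.

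Section~\ref{sec:model} recalls the model problem and its Galerkin discretization. Section~\ref{sec:resolvent} contains the resolvent estimates. Section~\ref{sec:time} introduces the time discretization and proves the main theorem. Section~\ref{sec:particular} treats polygons and the lower bound. We report no numerical experiments, and we bound the size of the systems only in two dimensions.

A word on notation. We write $B_r$ for the open ball of radius $r$ about the origin. We fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and set $\chi_r:=\chi(\cdot/r)$. A hat denotes the Laplace transform in time. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the medium and on the duration $T_0$ of the data. They never depend on the Galerkin space, on $W$ or on $T$.

\section{Model problem and notation}\label{sec:model}

Let $\Omega_1,\dots,\Omega_L\subset\R^d$ be disjoint bounded Lipschitz domains, and assume that $\Omega_0:=\R^d\setminus\bigcup_{\ell\ge1}\overline{\Omega_\ell}$ is Lipschitz as well. We choose the unit of length so that the skeleton $\Gamma:=\bigcup_\ell\partial\Omega_\ell$ lies in $B_1$. The field will be computed in $B_2$, which is no restriction. The coefficients $\kappa$ and $c$ take positive constant values $\kappa_\ell$ and $c_\ell$ on $\Omega_\ell$, and $m_\ell:=c_\ell\sqrt{\kappa_\ell}$.

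\subsection{The scattering problem}

The total field solves $c^{-2}\ddot u^{\mathrm{tot}}=\nabla\cdot(\kappa\nabla u^{\mathrm{tot}})$. For $t\le0$ it equals an incident wave $\uinc$ that has not yet reached the scatterer. Following~\cite{RSM}, we represent the scattered field by a tuple $u=(u_\ell)_{\ell=0}^L$ with one function on $\R^d\setminus\partial\Omega_\ell$ for each subdomain. We use the complex spaces
\[
\LL:=L^2(\R^d)^{L+1},\qquad \HH:=\prod_{\ell}H^1(\R^d\setminus\partial\Omega_\ell),\qquad
\BB:=\prod_\ell H^{1/2}(\partial\Omega_\ell)\times\prod_\ell H^{-1/2}(\partial\Omega_\ell).
\]
The norm of $\LL$ is given by $\|u\|^2:=\sum_\ell c_\ell^{-2}\|u_\ell\|_{L^2}^2$, and $\|u\|_r$ is the same norm taken over $B_r$. Derivatives of $u_\ell$ are taken in $\R^d\setminus\partial\Omega_\ell$. We set
\[
P_\star u:=(-m_\ell^2\Delta u_\ell)_{\ell=0}^L,\qquad \VV:=\{u\in\HH:P_\star u\in\LL\},
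\]
with norm $\|u\|_\VV^2:=\|u\|^2+\|\nabla u\|^2+\|P_\star u\|^2$. The spaces $\HH(B_r)$ and $\VV(B_r)$ are defined likewise on $B_r$.

The Cauchy data of $u_\ell$ are its trace and $\kappa_\ell\partial_\nu u_\ell$, with the normal pointing out of $\Omega_\ell$. We collect those taken from outside $\Omega_\ell$ in $\EE u\in\BB$, and their jumps (inside minus outside) in $\JJ u\in\BB$. Both maps are bounded on $\VV(B_2)$. The single-trace space is $\Sp:=\YY\times\XX\subset\BB$, where $\YY$ consists of the traces of functions in $H^1(\R^d)$ and $\XX$ of the normal traces of fields in $H(\operatorname{div},\R^d)$. The duality pairing $\langle\phi,\psi\rangle_\Gamma$ vanishes for $\phi\in\XX$ and $\psi\in\YY$.

The data $\xi(t)\in\BB$ are the Cauchy data of $\uinc(t)$ on $\partial\Omega_0$, with zeros in the components $\ell\ge1$. The results of Sections~\ref{sec:model} to~\ref{sec:time} use only the following properties of the data and the Galerkin space.

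\begin{assumption}\label{ass}
The function $\xi\in L^1(\R;\BB)$ is supported in $[0,T_0]$ and has norm at most $1$. The space $\Sp_h=\YY_h\times\XX_h\subset\BB$ is closed and invariant under conjugation, and $\langle\phi,\psi\rangle_\Gamma=0$ for all $\phi\in\XX_h$, $\psi\in\YY_h$.
\end{assumption}

This covers pulses of plane waves, all Galerkin spaces $\Sp_h\subset\Sp$, and $\Sp$ itself. It also covers sound-soft obstacles, for which $\YY_h=\{0\}$ and $\XX_h$ has a single nonzero component. We write $\Sp_h^\circ:=\XX_h^\circ\times\YY_h^\circ\subset\BB$ for the product of the polar sets.

\subsection{The semidiscrete boundary integral equations}

The Galerkin semidiscretization of~\cite{RSM} is equivalent to finding a causal $u_h$ with
\begin{equation}\label{eq:semi}
\ddot u_h+P_\star u_h=0,\qquad \lambda_h:=\JJ u_h+\xi\in\Sp_h,\qquad \EE u_h\in\Sp_h^\circ;
\end{equation}
see~\cite[Theorem~3.1]{RSM}. For $\Sp_h=\Sp$ we drop the index $h$. In that case $u_\ell$ is the scattered field in $\Omega_\ell$ and zero elsewhere, and $\lambda$ consists of the Cauchy data of $u^{\mathrm{tot}}$, by~\cite[Proposition~2.2]{RSM}.

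For $\Re s>0$ and $\mu\in\BB$, let $\GG(s)\mu$ be the solution $v\in\VV$ of $(s^2+P_\star)v=0$ with $\JJ v=\mu$. Its components are the usual combinations of single and double layer potentials with parameter $s/m_\ell$. The Laplace transform of~\eqref{eq:semi} is the boundary element system
\begin{equation}\label{eq:bem}
\hat\lambda_h(s)\in\Sp_h,\qquad \EE\,\GG(s)\big(\hat\lambda_h(s)-\hat\xi(s)\big)\in\Sp_h^\circ,
\end{equation}
followed by the representation $\hat u_h(s)=\GG(s)(\hat\lambda_h(s)-\hat\xi(s))$. This is the Galerkin system of~\cite{vP}, with $\dim\Sp_h$ unknowns. By a \emph{solve} we mean the solution of~\eqref{eq:bem} for one value of $s$.

\subsection{Stability}

Let $P_h$ be the restriction of $P_\star$ to $\{u\in\VV:\JJ u\in\Sp_h,\ \EE u\in\Sp_h^\circ\}$. The following facts are contained in~\cite[Lemma~2.5]{RSM} and its proof, which uses only the properties of $\Sp_h$ listed in Assumption~\ref{ass}.

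\begin{lemma}\label{lem:RSM}
$P_h$ is the nonnegative self-adjoint operator in $\LL$ associated with the form $\sum_\ell\kappa_\ell\|\nabla u_\ell\|_{L^2}^2$ on the functions in $\HH$ whose trace jump lies in $\YY_h$ and whose outer trace lies in $\XX_h^\circ$. For $\mu,\nu\in\BB$, the problem
\begin{equation}\label{eq:aux}
v\in\VV,\qquad(s^2+P_\star)v=0,\qquad \JJ v-\mu\in\Sp_h,\qquad \EE v-\nu\in\Sp_h^\circ
\end{equation}
has a unique solution for $s=1$, and $\|v\|_\VV\le C(\|\mu\|_\BB+\|\nu\|_\BB)$.
\end{lemma}

With this solution we define the lifting $\lift_h(\mu,\nu):=\chi_1v$, which is supported in $B_2$. We put $R_h(s):=(s^2+P_h)^{-1}$. For $\Sp_h=\{0\}$ we write $P_0$, $R_0$ and $\lift_0$; the operator $P_0$ is a multiple of the free Laplacian in each component. For $s=\delta+i\omega$ with $\delta>0$ and for $\tau\ge0$, the factorization $s^2+\tau^2=(s+i\tau)(s-i\tau)$ gives
\begin{equation}\label{eq:symbol}
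|s^2+\tau^2|^2\ge|s|^2\big(\delta^2+(|\omega|-\tau)^2\big).
\end{equation}
In particular $|s|\,\|R_h(s)\|\le1/\Re s$. From now on $W\ge2$, $T\ge2$ and $\sigma:=1/T$.

\begin{lemma}\label{lem:stab}
For $\Re s>0$, the unique solution of~\eqref{eq:aux} is
\begin{equation}\label{eq:rep}
v=\lift_h(\mu,\nu)-R_h(s)(s^2+P_\star)\lift_h(\mu,\nu).
\end{equation}
If $\Re s\ge\sigma/2$ and $|s|\le2W$, then $\|v\|_\VV\le CW^3T^2\big(\dist(\mu,\Sp_h)+\dist(\nu,\Sp_h^\circ)\big)$.
\end{lemma}

\begin{proof}
The side conditions in~\eqref{eq:aux} say that $v-\lift_h(\mu,\nu)\in\dom P_h$, whence~\eqref{eq:rep}. By~\eqref{eq:symbol} and $P_hR_h(s)=I-s^2R_h(s)$, the norm of $R_h(s):\LL\to\VV$ is at most $CWT^2$. Finally, the problem is unchanged if elements of $\Sp_h$ and $\Sp_h^\circ$ are added to $\mu$ and $\nu$.
\end{proof}

The lemma applies to $\hat u_h(s)$, with $(\mu,\nu)=(-\hat\xi(s),0)$, and to $\GG(s)\mu$, with $\Sp_h=\{0\}$. If $\Sp_h\subset\Sp$, it also applies to $\hat u(s)-\hat u_h(s)$, with $(\mu,\nu)=(\hat\lambda(s),0)$.

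\section{The resolvent near the imaginary axis}\label{sec:resolvent}

We work in one frequency band $\Lambda\le|\omega|\le2\Lambda$ at a time, where $\Lambda>0$. To the band we attach a length and a measure of the size of the resolvent near the scatterer,
\begin{equation}\label{eq:beta}
\rho:=\max\{1,1/\Lambda\},\qquad \beta_\Lambda(s):=|s|\,\big\|\one_{B_{8\rho}}R_h(s)\big\|_{\LL\to\LL}.
\end{equation}
The trivial bound is $\beta_\Lambda(\delta+i\omega)\le1/\delta$. We show that it is nearly attained at few frequencies only, and that the resolvent can be continued across the axis at all others.

\subsection{A local Weyl bound}

\begin{lemma}\label{lem:cacc}
Let $r\ge2$ and $\Lambda\ge1/r$.
\begin{enumerate}[(i)]
\item For $u\in\dom P_h$ we have $\|\nabla u\|_r\le C(\Lambda\|u\|_{2r}+\Lambda^{-1}\|P_hu\|_{2r})$.
\item For each $n\in\N$ there is a subspace of $\HH(B_r)$ of codimension at most $Cn$ on which $\|u\|_r\le Crn^{-1/d}\|\nabla u\|_r$.
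\item The operator $\one_{B_r}\one_{[0,\Lambda^2]}(P_h)$ is Hilbert-Schmidt, with squared norm at most $C(r\Lambda)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\chi_r=1$ near $\Gamma$, the function $\chi_r^2u$ belongs to the form domain. Testing $P_hu$ with it gives
\[
\|\chi_r\nabla u\|^2\le C\big(\|P_hu\|_{2r}+r^{-1}\|\chi_r\nabla u\|\big)\|u\|_{2r},
\]
and Young's inequality yields the claim.

(ii) On a bounded Lipschitz open set, the $n$-th Neumann eigenvalue is at least $cn^{2/d}$ for all large $n$. Applied to the sets $B_1\cap\Omega_\ell$ and $B_1\setminus\overline{\Omega_\ell}$, this controls $\|u\|_1$. For the remaining part we extend $u_\ell$ from $B_r\setminus\overline{B_1}$ into $B_1$ by a fixed linear operator, such that the gradient in $B_1$ is bounded by the gradient in $B_2\setminus\overline{B_1}$. We then use the Neumann eigenvalues of $B_r$, which scale like $r^{-2}$.

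(iii) Let $\|f\|=1$ and $u:=\one_{[0,\Lambda^2]}(P_h)f$. Then $\|\nabla u\|\le C\Lambda$ and $\|\nabla P_hu\|\le C\Lambda^3$. We restrict $f$ to a subspace of codimension $Cn$ on which (ii) holds for $u$ in $B_r$, and for $u$ and $P_hu$ in $B_{2r}$. By (i),
\[
\|u\|_r\le Crn^{-1/d}\big(\Lambda\|u\|_{2r}+\Lambda^{-1}\|P_hu\|_{2r}\big)\le C(r\Lambda)^2n^{-2/d}.
\]
So the singular values are bounded by $\min\{1,C(r\Lambda)^2n^{-2/d}\}$. Since $4/d>1$, their squares add up to at most $C(r\Lambda)^d$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $0<\delta\le\Lambda$. Let $\omega_j$ be points with $\Lambda\le|\omega_j|\le2\Lambda$ and mutual distances at least $\delta$. Then
\[
\sum_j\delta^2\beta_\Lambda(\delta+i\omega_j)^2\le C\max\{1,\Lambda\}^d.
\]
\end{theorem}

\begin{proof}
On $[0,4\Lambda]$ we define the measure $\mathfrak m(A):=\|\one_{B_{8\rho}}\one_A(P_h^{1/2})\|_{\mathrm{HS}}^2$. By Lemma~\ref{lem:cacc}(iii) its mass is at most $C(\rho\Lambda)^d=C\max\{1,\Lambda\}^d$. We split $R_h(\delta+i\omega_j)$ at the spectral value $(4\Lambda)^2$. The lower part is estimated by its Hilbert-Schmidt norm and the upper part by its operator norm. With~\eqref{eq:symbol} this gives
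\[
\delta^2\beta_\Lambda(\delta+i\omega_j)^2\le2\int_{[0,4\Lambda]}\frac{\delta^2}{\delta^2+(|\omega_j|-\tau)^2}\,d\mathfrak m(\tau)+\frac{\delta^2}{2\Lambda^2}.
\]
As the points are $\delta$-separated, the sum of the integrands over $j$ is bounded uniformly in $\tau$. There are at most $C\Lambda/\delta$ points, so the last terms add up to at most $C$.
\end{proof}

\subsection{Continuation across the axis}

The bound for the free resolvent is classical. We include the argument because we need it on all scales.

\begin{lemma}\label{lem:free}
Let $\rho\ge1$ and let $f\in\LL$ be supported in $B_{4\rho}$. The restriction of $R_0(s)f$ to $B_{4\rho}$ continues holomorphically to
$Z_\rho:=\{s:|\Re s|<4/\rho,\ |\Im s|>1/(4\rho)\}$, and there
\[
|s|\,\|R_0(s)f\|_{4\rho}+\|\nabla R_0(s)f\|_{4\rho}\le C\rho\|f\|.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$, and it suffices to treat one component, with speed $m$. We have $R_0(s)=\int_0^\infty e^{-st}S(t)\,dt$ with $S(t):=P_0^{-1/2}\sin(tP_0^{1/2})$. Put $t_0:=9/m$. The integral over $(0,t_0)$ is entire in $s$. It obeys the bound by conservation of energy, after one integration by parts in the case of the first term.

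For $t\ge t_0$, the kernel of $S(t)$ on $B_4\times B_4$ vanishes if $d=3$. If $d=2$, it is a multiple of $(m^2t^2-|x-y|^2)^{-1/2}$. This function and its gradient in $x$ are holomorphic and bounded for $\Re t\ge t_0$. For $\pm\Im s>0$ we turn the path of integration to $t_0\mp i[0,\infty)$. The resulting integral is holomorphic in $Z_1$ and bounded by $C\|f\|/|s|$ in $H^1(B_4)$.
\end{proof}

\begin{lemma}\label{lem:cont}
There is a constant $c_*>0$ with the following property. Let $s_0=\delta+i\omega$ with $\Lambda\le|\omega|\le2\Lambda$ and $0<\delta\le1/\rho$, and put $\beta:=\beta_\Lambda(s_0)$. For $f$ supported in $B_{4\rho}$, the restriction of $R_h(s)f$ to $B_{4\rho}$ continues holomorphically to the disc $|s-s_0|\le c_*/(\rho+\beta)$, and there
\[
|s|\,\|R_h(s)f\|_{4\rho}+\|\nabla R_h(s)f\|_{4\rho}\le C(\rho+\beta)\|f\|.
\]
\end{lemma}

\begin{proof}
Let $u_0:=R_h(s_0)f$. Since $|s_0|\ge1/\rho$, Lemma~\ref{lem:cacc}(i) and $P_hu_0=f-s_0^2u_0$ give
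\begin{equation}\label{eq:u0}
|s_0|\,\|u_0\|_{4\rho}+\|\nabla u_0\|_{4\rho}\le C(\rho+\beta)\|f\|.
\end{equation}
For every $v$ and every $r\in\{\rho,2\rho\}$,
\begin{equation}\label{eq:comm}
\|[P_\star,\chi_r]v\|\le C\rho^{-1}\big(|s_0|\,\|v\|_{4\rho}+\|\nabla v\|_{4\rho}\big).
\end{equation}
The function $(1-\chi_{2\rho})u_0$ vanishes near $\Gamma$. It therefore equals $R_0(s_0)g$, where
\[
g:=(1-\chi_{2\rho})f-[P_\star,\chi_{2\rho}]u_0
\]
is supported in $B_{4\rho}$ and satisfies $\|g\|\le C(1+\beta/\rho)\|f\|$. We define
\[
Q(s)f:=\chi_{2\rho}u_0+(1-\chi_\rho)R_0(s)g.
\]
For $\Re s>0$ this function lies in $\dom P_h$, and $Q(s_0)f=u_0$. Computing $(s^2+P_h)Q(s)f$ and subtracting its value $f$ at $s_0$, we find
\[
(s^2+P_h)Q(s)f=f+K(s)f,
\]
where
\[
K(s)f:=(s^2-s_0^2)\chi_{2\rho}u_0-[P_\star,\chi_\rho]\big(R_0(s)-R_0(s_0)\big)g.
\]
The operator $K(s)$ maps the functions supported in $B_{4\rho}$ to themselves. The disc of radius $1/(2\rho)$ about $s_0$ lies in $Z_\rho$, and $|s|$ is comparable to $|s_0|$ on it. By Lemma~\ref{lem:free}, $K$ is holomorphic there. For $|s-s_0|\le1/(4\rho)$, Cauchy's estimate together with~\eqref{eq:u0} and~\eqref{eq:comm} gives
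\[
\|K(s)f\|\le C|s-s_0|\big(\beta\|f\|+\rho\|g\|\big)\le C|s-s_0|(\rho+\beta)\|f\|.
\]
If $c_*\le1/4$ is small enough, then $\|K(s)\|\le1/2$ on the stated disc. Thus $Q(s)(I+K(s))^{-1}f$ is holomorphic on this disc, and it equals $R_h(s)f$ where $\Re s>0$. The bound follows from~\eqref{eq:u0} and Lemma~\ref{lem:free}.
\end{proof}

In both lemmas, the identity $P_\star Rf=f-s^2Rf$ persists under continuation. They therefore also bound the continued resolvents in $\VV(B_2)$.

The next consequence is not needed later. We write $\mathcal R(\omega)$ for the norm of $\one_{B_2}R_h(s)\one_{B_2}$ at $s=i\omega$, defined by continuation from the right, and set it to $\infty$ where no continuation exists.

\begin{corollary}\label{cor:most}
For $\Lambda\ge1$ and $M>0$,
\[
\big|\{\omega\in[\Lambda,2\Lambda]:\mathcal R(\omega)>M\}\big|\le C\Lambda^{d-1}/M.
\]
Hence, for each $\eta>0$, we have $\mathcal R(\omega)\le C\eta^{-1}\omega^{d-1}\log^2(1+\omega)$ for all $\omega\ge1$ outside a set of measure $\eta$.
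\end{corollary}

\begin{proof}
Let $\delta\le c_*/4$ and $\omega_j:=\Lambda+j\delta\le2\Lambda$. If $\delta\beta_\Lambda(\delta+i\omega_j)\le c_*/4$, Lemma~\ref{lem:cont} gives $\mathcal R(\omega)\le C_1/(\delta\Lambda)$ for $|\omega-\omega_j|\le\delta$. By Theorem~\ref{thm:count}, the other $j$ account for a set of measure at most $C\delta\Lambda^d$. We choose $\delta:=C_1/(M\Lambda)$. If this exceeds $c_*/4$, the first claim is trivial. For the second, take $\Lambda=2^n$ and $M=C\eta^{-1}\Lambda^{d-1}(n+1)^2$, and sum over $n\ge0$.
\end{proof}

\section{Time discretization -- adaptive quadrature on a Bromwich line}\label{sec:time}

\subsection{The fully discrete method}

Let $\varphi$ be the even, continuous, piecewise linear function that equals $1$ on $[0,1/2]$, is linear on $[1/2,1]$ and vanishes on $[1,\infty)$. The part of the solution with bandwidth $W$ is
\begin{equation}\label{eq:filtered}
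u_{h,W}(t):=\frac1{2\pi}\int_{-W}^W\varphi(\omega/W)\,e^{(\sigma+i\omega)t}\,\hat u_h(\sigma+i\omega)\,d\omega,
\end{equation}
and $\lambda_{h,W}$ is defined in the same way. We approximate the transforms in these integrals by piecewise polynomials. For an interval $I$ we write $\omega_I$ for its midpoint and $\delta_I$ for half its length.

\begin{algorithm}\label{alg}
Given $W$, $T$ and $p\in\N$, start with $I=[-W,W]$ and treat each interval as follows.
\begin{enumerate}
\item If $20\,\delta_I>\max\{\sigma,\min\{1,|\omega_I|\}\}$, bisect $I$. Otherwise call $I$ \emph{admissible} and go on.
\item Solve~\eqref{eq:bem} at the Chebyshev points
\[
s_{I,j}:=\sigma+i\big(\omega_I+\delta_I\cos(j\pi/(2p))\big),\qquad j=0,\dots,2p.
\]
The results $\lambda_{I,j}\in\Sp_h$ may have errors of up to $4^{-p}$ in $\BB$. Let $\lambda_I$ be the polynomial of degree $p$ that interpolates the values with even $j$.
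\item If $\|\lambda_I(s_{I,j})-\lambda_{I,j}\|_\BB\le2^{-p}$ for all $j$, accept $I$. Otherwise bisect it.
\end{enumerate}
\end{algorithm}

Let $l_{I,j}$ be the Lagrange polynomials of degree $2p$ for the points $s_{I,j}$. We define the weights
\[
w_{I,j}(t):=\frac1{2\pi}\int_I\varphi(\omega/W)\,e^{(\sigma+i\omega)t}\,l_{I,j}(\sigma+i\omega)\,d\omega,
\]
which are elementary functions of $t$. The output is
\begin{equation}\label{eq:output}
\begin{aligned}
\lambda_{h,W,p}(t)&:=\sum_{I,j}w_{I,j}(t)\,\lambda_{I,j},\\
u_{h,W,p}(t)&:=\sum_{I,j}w_{I,j}(t)\,\GG(s_{I,j})\big(\lambda_{I,j}-\hat\xi(s_{I,j})\big),
\end{aligned}
\end{equation}
with sums over the accepted intervals. It can be evaluated at any time without computing the solution at earlier times.

\subsection{Some interpolation estimates}

We call a quantity \emph{moderate} if it is bounded by $(pWT)^b$, with an exponent $b$ that depends only on the medium and on $T_0$. The letter $M$ denotes moderate quantities and may change from line to line. Only finitely many such bounds occur below. We can therefore fix a constant $a$ so that
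\begin{equation}\label{eq:p}
p\ge a\log(WT)
\end{equation}
makes each of them at most $2^{p/2}$. We assume~\eqref{eq:p} throughout this subsection.

Let $D_I$ be the closed disc of radius $10\delta_I$ about $\sigma+i\omega_I$. We need two standard facts on functions with values in a Banach space. First, let $F$ be holomorphic on $D_I$, and let $\mathcal I_nF$ be its Chebyshev interpolant of degree $n\in\{p,2p\}$ on the segment $\sigma+iI$. Comparison with the Taylor polynomial gives
\begin{equation}\label{eq:interp}
\max_{\sigma+iI}\|F-\mathcal I_nF\|\le M\,10^{-n}\max_{D_I}\|F\|,
\end{equation}
because the Lebesgue constant is $O(1+\log n)$. Secondly, by Bernstein's inequality, a polynomial of degree $p$ is at most $21^p$ times larger on $D_I$ than on the segment.

If $I$ is admissible, then $|s|\le2W$ and $\Re s\ge-1/2$ on $D_I$, so that $\hat\xi$ is bounded there. One of the following cases occurs.
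\begin{enumerate}[(A)]
\item $20\delta_I\le\sigma$. Then $\Re s\ge\sigma/2$ on $D_I$.
\item $\sigma<20\delta_I\le\min\{1,|\omega_I|\}$. Let $\Lambda$ be the power of $2$ with $\Lambda\le|\omega_I|<2\Lambda$, and let $\rho$ be as in~\eqref{eq:beta}. Then $\rho\le2T$, $\delta_I\le1/(10\rho)$ and $D_I\subset Z_\rho$.
\end{enumerate}
In both cases $\GG(s):\BB\to\VV(B_2)$ is holomorphic and moderate on $D_I$. This follows from~\eqref{eq:rep} with $\Sp_h=\{0\}$, using Lemma~\ref{lem:stab} in case (A) and Lemma~\ref{lem:free} in case (B).

The first lemma shows that the stopping test is reliable. The solution may have poles arbitrarily close to $\sigma+iI$ on the scale of $I$, but the residual of a polynomial has none.

\begin{lemma}\label{lem:reliable}
If $I$ is accepted, then on $\sigma+iI$,
\[
\|\hat u_h-\mathcal I_{2p}\hat u_h\|_{\VV(B_2)}+\|\hat\lambda_h-\mathcal I_{2p}\hat\lambda_h\|_\BB\le M2^{-p}.
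\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab}, $\hat\lambda_h$ is moderate on the segment, and hence so is $\lambda_I$. The function
\[
v(s):=\GG(s)\big(\lambda_I(s)-\hat\xi(s)\big)
\]
is thus holomorphic on $D_I$ with values in $\VV(B_2)$, and bounded by $M\,21^p$. By~\eqref{eq:interp}, it differs from $\mathcal I_{2p}v$ on the segment by at most $M(21/100)^p$. At the nodes, $v-\hat u_h=\GG\,(\lambda_I-\hat\lambda_h)$ is bounded by $M2^{-p}$, because $I$ passed the test. Consequently
\begin{equation}\label{eq:v}
\|v-\mathcal I_{2p}\hat u_h\|_{\VV(B_2)}\le M2^{-p}\qquad\text{on }\sigma+iI.
\end{equation}
The polynomial $\EE\,\mathcal I_{2p}\hat u_h$ takes values in $\Sp_h^\circ$, since its nodal values do. Therefore $\dist(\EE v,\Sp_h^\circ)\le M2^{-p}$ on the whole segment.

Now $\hat u_h(s)-v(s)$ solves~\eqref{eq:aux} with $(\mu,\nu)=(0,-\EE v(s))$. Lemma~\ref{lem:stab} gives $\|\hat u_h-v\|_\VV\le M2^{-p}$ on the segment. With~\eqref{eq:v} this proves the bound for the field. It also bounds $\hat\lambda_h-\lambda_I=\JJ(\hat u_h-v)$. As $\mathcal I_{2p}\lambda_I=\lambda_I$, the bound for the density follows.
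\end{proof}

\begin{lemma}\label{lem:accept}
An admissible interval is accepted in case (A). It is accepted in case (B) if
\begin{equation}\label{eq:good}
31\,\delta_I\big(\rho+\beta_\Lambda(\delta_I+i\omega_I)\big)\le c_*.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\hat\lambda_h=\JJ\hat u_h+\hat\xi$ is holomorphic and moderate on $D_I$. In case (A) this is Lemma~\ref{lem:stab}. In case (B), put $s_0:=\delta_I+i\omega_I$. Since $\sigma<20\delta_I$, we have $|s-s_0|\le31\delta_I$ on $D_I$. By~\eqref{eq:good}, $D_I$ lies in the disc of Lemma~\ref{lem:cont}. Moreover $\rho\le2T$, $1/|s|\le4\rho$ and $\beta_\Lambda(s_0)\le1/\delta_I\le20T$. The claim now follows from~\eqref{eq:rep}.

By~\eqref{eq:interp} with $n=p$, the differences tested in step~3 are at most $M(10^{-p}+4^{-p})\le2^{-p}$.
\end{proof}

\subsection{Convergence and cost of the time discretization}

We can now prove the main result.

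\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. There are constants $a$ and $C$, depending only on the medium and on $T_0$, such that for all $W,T\ge2$ and $p\ge a\log(WT)$ the following is true. Algorithm~\ref{alg} stops after at most
\begin{equation}\label{eq:count}
C\,p\,\Big(W^d\log\big(1+T/W^{d-1}\big)+\log^2T\Big)
\end{equation}
solves, and its output satisfies
\[
\sup_{0\le t\le T}\Big(\|u_{h,W}(t)-u_{h,W,p}(t)\|_{\VV(B_2)}+\|\lambda_{h,W}(t)-\lambda_{h,W,p}(t)\|_\BB\Big)\le2^{-p/2}.
\]
\end{theorem}

\begin{proof}
Every interval with $20\delta_I\le\sigma$ is accepted, so the algorithm stops. The accepted intervals partition $[-W,W]$. Replacing the exact nodal values by the computed ones changes the interpolants in Lemma~\ref{lem:reliable} by at most $M4^{-p}$. Since $e^{\sigma t}\le e$ for $t\le T$, integration over $[-W,W]$ bounds the error by $M2^{-p}\le2^{-p/2}$.

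Each interval causes at most $2p+1$ solves, and the number of intervals is one plus twice the number of bisections. It remains to count the bisections. The values of $\delta_I$ run through the numbers $2^{-n}W$, which we call levels.

Step~1 bisects at most $CW$ intervals with $\delta_I>1/20$. The other intervals it bisects satisfy $\sigma/20<\delta_I\le1/20$ and $|\omega_I|<20\delta_I$, and there are at most $C\log T$ of them.

By Lemma~\ref{lem:accept}, an interval bisected in step~3 is in case (B) and violates~\eqref{eq:good}. Fix its band $\Lambda$ and its level $\delta$, and note that $\delta\le\Lambda$. The band contains at most $C\Lambda/\delta$ midpoints of this level. If $\delta\rho>c_*/62$, this number is at most $C\rho\Lambda=C\max\{1,\Lambda\}$. If not, each bisected interval satisfies $\delta\beta_\Lambda(\delta+i\omega_I)>c_*/62$, and Theorem~\ref{thm:count} applies. In either case, the number of bisections in this band and level is at most
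\[
C\min\big\{\Lambda/\delta,\ \max\{1,\Lambda\}^d\big\}.
\]
We sum over the levels $\sigma/20<\delta\le1/20$. A band with $\Lambda<1$ contributes at most $C\log T$, and there are at most $C\log T$ such bands, because $\Lambda>\sigma/2$. A band with $\Lambda\ge1$ contributes at most $C\Lambda^d\log(1+T/\Lambda^{d-1})$. The function $x\mapsto x\log(1+T/x)$ is increasing. Hence the sum over the powers of two $1\le\Lambda\le W$ is at most $CW^d\log(1+T/W^{d-1})$, and this quantity also dominates $W$.
\end{proof}

With $p$ of the order of $\log(WT/\eps)$ we obtain~\eqref{eq:intro}.

\begin{remark}
The conditions of Lemma~\ref{lem:accept} do not involve the data. If the algorithm is run for any number of incident waves, the total number of different matrices is thus still bounded by~\eqref{eq:count}. Signals of long duration can be handled as well. For data $g*\xi$ with $g\in L^1(0,\infty)$, one inserts $\hat g$ into the weights. The solves stay the same, and the error bound is multiplied by $\|g\|_{L^1}$.
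\end{remark}

\subsection{Convergence of the fully discrete scheme}

It remains to account for the filter and for the spatial discretization. We write $|\xi|_m:=\max_{j\le m}\|\xi^{(j)}\|_{L^1(\R;\BB)}$. The bandwidth needed for a given accuracy turns out not to depend on $T$.

\begin{lemma}\label{lem:filter}
For every $m\ge1$, with $C$ independent of $m$,
\[
\sup_{0\le t\le T}\Big(\|u_h(t)-u_{h,W}(t)\|_\VV+\|\lambda_h(t)-\lambda_{h,W}(t)\|_\BB\Big)\le(C/W)^m|\xi|_{m+3}.
\]
\end{lemma}

\begin{proof}
The function $\tilde u:=u_h+\lift_h(\xi,0)$ is the causal solution of
\[
\partial_t^2\tilde u+P_h\tilde u=F:=(\partial_t^2+P_\star)\lift_h(\xi,0).
\]
By Duhamel's formula, $\|\partial_t^{j+1}\tilde u(t)\|+\|\nabla\partial_t^j\tilde u(t)\|\le C\|F^{(j)}\|_{L^1(\R;\LL)}$ for all $t$. With $P_\star u_h=-\ddot u_h$ we obtain
\[
\|u_h(t)\|_\VV\le C(1+t)|\xi|_3,\qquad \|u_h^{(j)}(t)\|_\VV\le C|\xi|_{j+3}\quad(j\ge1).
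\]
As $\sigma(1+t)e^{-\sigma t}\le C$, the function $v(t):=e^{-\sigma t}u_h(t)$ satisfies $\sup_t\|v^{(m)}(t)\|_\VV\le C2^m|\xi|_{m+3}$.

The function $e^{-\sigma t}(u_h-u_{h,W})$ arises from $v$ by the Fourier multiplier $1-\varphi(\omega/W)$. Fix $\zeta\in H^1(\R)$ with $\zeta(\omega)=1/(i\omega)$ for $|\omega|\ge1/2$. Then
\[
1-\varphi(\omega/W)=\big(1-\varphi(\omega/W)\big)\,\zeta(\omega/W)^m\,W^{-m}(i\omega)^m.
\]
Both $\varphi$ and $\zeta$ lie in $H^1(\R)$ and are therefore Fourier transforms of integrable functions. This proves the bound for the field. The same argument applies to $\lambda_h=\JJ u_h+\xi$.
\end{proof}

\begin{corollary}\label{cor:full}
Let $\Sp_h\subset\Sp$ and $m\ge1$. Under the hypotheses of Theorem~\ref{thm:main}, for $0\le t\le T$,
\begin{multline*}
\|u(t)-u_{h,W,p}(t)\|_{\VV(B_2)}+\|\lambda(t)-\lambda_{h,W,p}(t)\|_\BB\\
\le(C/W)^m|\xi|_{m+3}+CW^4T^2\max_{|\omega|\le W}\dist\big(\hat\lambda(\sigma+i\omega),\Sp_h\big)+2^{-p/2}.
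\end{multline*}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:filter} with $\Sp_h=\Sp$ to $u-u_W$. Apply Lemma~\ref{lem:stab} to $\hat u-\hat u_h$ and integrate, to bound $u_W-u_{h,W}$. The last term comes from Theorem~\ref{thm:main}. The densities are treated in the same way.
\end{proof}

\section{Particular geometric configurations}\label{sec:particular}

\subsection{Polygons with cross points}

Let $d=2$ and let all subdomains be polygonal. We divide $\Gamma$ into straight edges that meet only at their endpoints, the vertices. Any number of materials may meet at a vertex. We write $r(x)$ for the minimum of $1$ and the distance from $x$ to the vertices. The incident wave is a plane pulse $\uinc=g(t-e\cdot x/m_0)$ with $|e|=1$ that vanishes on $B_2$ for $t\notin[0,T_0]$. In this subsection constants may depend on $g$, and $M$ denotes a quantity bounded by a fixed power of $WT$.

Let $s=\sigma+i\omega$ with $|\omega|\le W$, and let $U$ be the Laplace transform of the total field at $s$. By Lemma~\ref{lem:stab},
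\begin{equation}\label{eq:U}
\nabla\cdot(\kappa\nabla U)=s^2c^{-2}U\quad\text{in }B_2,\qquad\|U\|_{H^1(B_2)}\le M.
\end{equation}
On an edge, $\partial_\tau$ and $\partial_\nu$ denote the tangential and normal derivatives. The next estimate is of the kind that underlies $hp$-methods on polygons (cf.~\cite{BGS}). We need it with explicit dependence on $W$ and $T$.

\begin{lemma}\label{lem:analytic}
There is $\alpha\in(0,1)$, depending only on the medium, such that $U$ is continuous on $\Gamma$ and, on each edge, both $\Phi=\partial_\tau U$ and $\Phi=\kappa\partial_\nu U$ satisfy
\[
|\partial_\tau^j\Phi(x)|\le M\,r(x)^{\alpha-1}\big(C(j+W)/r(x)\big)^j,\qquad j\ge0.
\]
\end{lemma}

\begin{proof}
The right-hand side in~\eqref{eq:U} is bounded by $M$ in $L^2$. The interior H\"older estimate for equations in divergence form with bounded coefficients~\cite[Theorem~8.24]{GT} gives $\|U\|_{C^\alpha(B_{3/2})}\le M$.

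Fix $x$ on an edge and put $r:=r(x)$. A disc $D$ of radius $cr$ about $x$ meets $\Gamma$ only in this edge. Let $D'$ and $D''$ be the concentric discs with half and a quarter of the radius. Caccioppoli's inequality for $U-U(x)$ gives $\|\nabla U\|_{L^2(D')}\le Mr^\alpha$.

In $D$ the coefficients are invariant under translation along the edge. By difference quotients, $V_j:=\partial_\tau^jU$ lies in $H^1_{\mathrm{loc}}(D)$ and solves the equation in~\eqref{eq:U}. On two concentric discs whose radii differ by $\eta$, Caccioppoli's inequality bounds $\nabla V_j$ on the smaller one by $C(\eta^{-1}+W)$ times $V_j$ on the larger one. We use this $j$ times, with $\eta=cr/(4j)$ and $|V_j|\le|\nabla V_{j-1}|$, and find
\begin{equation}\label{eq:Vj}
\|\nabla V_j\|_{L^2(D'')}\le Mr^\alpha\big(C(j+W)/r\big)^j.
\end{equation}
Take a square in $D''$ with side length comparable to $r$, and with one side on the edge and containing $x$. On it,
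\[
\|f\|_{L^\infty}\le C\sum_{k,l\in\{0,1\}}r^{k+l-1}\|\partial_\tau^k\partial_\nu^lf\|_{L^2}.
\]
We apply this to $f=\partial_\tau V_j$ and $f=\partial_\nu V_j$. Second normal derivatives are removed by $\partial_\nu^2V_j=s^2m_\ell^{-2}V_j-V_{j+2}$. All terms are then bounded by~\eqref{eq:Vj} with index at most $j+2$, or by $\|s^2U\|_{L^2}\le M$. The extra factor $(j+W)^2\le W^24^j$ is absorbed by $M$ and $C^j$.
\end{proof}

We use a geometric mesh of $\Gamma$. Elements that touch a vertex have length at most $2^{-n}$. Every other element $K$ has length at most $\eta\min_Kr$, where $\eta>0$ is a small constant depending only on the medium. This needs $O(n)$ elements. As in~\cite[Section~2.3]{RSM}, the space $\YY_h$ is built from the continuous piecewise polynomials of degree $q$ on $\Gamma$. The space $\XX_h$ is built from the piecewise polynomials of degree $q-1$, with opposite signs on the two sides of each edge. Thus $\Sp_h\subset\Sp$ and $\dim\Sp_h\le Cnq$.

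\begin{lemma}\label{lem:hp}
If $q\ge W$, then $\dist(\hat\lambda(s),\Sp_h)\le M(2^{-q}+2^{-cn})$.
\end{lemma}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{lem:analytic}. On an element that touches no vertex, its Taylor polynomial of degree $q-1$ has error at most
\[
Mr^{\alpha-1}\frac{(C\eta(q+W))^q}{q!}\le Mr^{\alpha-1}2^{-q},
\]
provided $\eta$ is small. We add a constant so that the mean value is reproduced, which at most doubles the error. On elements at a vertex we replace $\Phi$ by its mean value. As $r^{(\alpha-1)(1+\alpha)}=r^{\alpha^2-1}$ is integrable, the resulting piecewise polynomial satisfies
\[
\|\Phi-\Phi_h\|_{L^{1+\alpha}(\Gamma)}\le M(2^{-q}+2^{-cn}).
\]
For $\Phi=\kappa\partial_\nu U$ this defines an element of $\XX_h$. For $\Phi=\partial_\tau U$, the mean values ensure that $\Phi_h$ is the derivative of a continuous piecewise polynomial that interpolates $U$ at the mesh points. This defines an element of $\YY_h$.

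On the curves $\partial\Omega_\ell$ we have $W^{1,1+\alpha}\subset H^{1/2}$ and $L^{1+\alpha}\subset H^{-1/2}$. The weak conormal derivative of $U$ agrees with the function $\Phi$, since no nonzero element of $H^{-1/2}(\partial\Omega_\ell)$ is supported in the vertices. The claim follows.
\end{proof}

\begin{theorem}\label{thm:polygon}
Let the pulse be of Gevrey class $\vartheta>1$, that is, $|g^{(j)}|\le C^{j+1}(j!)^\vartheta$ for all $j$. For $T\ge2$ and $0<\eps\le1/2$, put $\mathfrak l:=\log(T/\eps)$. The parameters $W,p,n,q$ can be chosen so that
\[
\sup_{0\le t\le T}\Big(\|u(t)-u_{h,W,p}(t)\|_{\VV(B_2)}+\|\lambda(t)-\lambda_{h,W,p}(t)\|_\BB\Big)\le\eps,
\]
and so that Algorithm~\ref{alg} solves at most $C\mathfrak l^{2\vartheta+2}$ linear systems, each of dimension at most $C\mathfrak l^{\vartheta+1}$.
\end{theorem}

\begin{proof}
After rescaling $g$, Assumption~\ref{ass} holds, and $|\xi|_m\le C^{m+1}(m!)^\vartheta$. With $m$ a small multiple of $W^{1/\vartheta}$, the first term in Corollary~\ref{cor:full} is at most $C\exp(-cW^{1/\vartheta})$. So we take $W:=C\log^\vartheta(1/\eps)$. We take $p$ and $n$ to be large multiples of $\mathfrak l$, and $q:=\lceil W\rceil+p$. Then~\eqref{eq:p} holds. By Lemma~\ref{lem:hp}, each of the three terms in Corollary~\ref{cor:full} is at most $\eps/3$. The counts follow from~\eqref{eq:count} and $\dim\Sp_h\le Cnq$.
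\end{proof}

Given the matrix entries, Gaussian elimination therefore solves all systems in $O(\log^{5\vartheta+5}(T/\eps))$ operations. We do not discuss the quadrature for these entries.

\subsection{A cavity}

Convolution quadrature in decoupled form, contour methods and Algorithm~\ref{alg} all approximate the field, at every time, by a linear combination of computed fields. For such methods, the number of solves is at least the dimension of a space that approximates the whole trajectory. We bound this dimension from below in the limiting case of perfect trapping. No lower bound is claimed for a given penetrable medium.

Let $\Omega_1:=\prod_{i=1}^d(0,1/(2\sqrt{\alpha_i}))$ with $\alpha_i:=2^{(i-1)/d}$, and let $c_1=\kappa_1=1$. We take $\YY_h=\{0\}$, and let $\XX_h$ be $H^{-1/2}(\partial\Omega_1)$ in the component $\ell=1$ and zero otherwise. Assumption~\ref{ass} allows this choice, and~\eqref{eq:semi} then contains the Dirichlet problem in $\Omega_1$.

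\begin{proposition}\label{prop:lower}
There are data $\xi$ satisfying Assumption~\ref{ass} with the following property. Let $W$ be sufficiently large and $T\ge W^{4d+3}$. If a subspace $V\subset L^2(\Omega_1)$ approximates the component $\ell=1$ of $u_{h,W}(t)$ in $L^2(\Omega_1)$ with error at most $W^{-d-4}$ for all $t\in[0,T]$, then $\dim V\ge cW^d$.
\end{proposition}

\begin{proof}
The Dirichlet eigenfunctions $e_n$, $n\in\N^d$, are normalized products of sines, with eigenvalues $\tau_n^2=4\pi^2\sum_i\alpha_in_i^2$. Let $\mathcal J$ be the set of those $n$ with $W/8\le\tau_n\le W/4$. Its cardinality is comparable to $W^d$. For different $n,n'\in\mathcal J$, the number $(\tau_n^2-\tau_{n'}^2)/(4\pi^2)$ is a nonzero algebraic integer in $\mathbb Q(2^{1/d})$. Its conjugates are $O(W^2)$ and their product is a nonzero integer. Hence
\begin{equation}\label{eq:gap}
|\tau_n-\tau_{n'}|\ge cW^{1-2d}.
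\end{equation}

We choose $\xi$ so that the Dirichlet data in $\Omega_1$ are $g(t)\psi(x)$. Here $g(t):=t(1-t)^2$ on $[0,1]$ and zero elsewhere. The function $\psi$ is supported on the face $x_d=0$, where it is a small multiple of the sine series with coefficients $|(n_1,\dots,n_{d-1})|^{-d}$. It belongs to $H^1_0$ of that face. By Green's formula, the coefficient $y_n$ of $e_n$ in the solution satisfies
\[
\hat y_n(s)=\frac{b_n\hat g(s)}{s^2+\tau_n^2},\qquad cW^{-d}\le|b_n|\le CW\quad(n\in\mathcal J).
\]
For $t\ge1$ we get $y_n(t)=2\Re(a_ne^{i\tau_nt})$, with $a_n:=b_n\hat g(i\tau_n)/(2i\tau_n)$. Since $\hat g(i\tau)=-\tau^{-2}+O(\tau^{-3})$, we have $cW^{-d-3}\le|a_n|\le C$.

The filter changes $y_n$ by an integral over $|\omega|\ge W/2$, where $|s^2+\tau_n^2|\ge c\omega^2$. One integration by parts bounds this change by $C/t$ for $0<t\le T$. Let $\Pi$ be the orthogonal projection onto the span of $\{e_n\}_{n\in\mathcal J}$. By~\eqref{eq:gap},
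\[
\Big\|\frac2T\int_{T/2}^Te^{-i\tau_nt}\,\Pi u_{h,W}(t)\,dt-a_ne_n\Big\|_{L^2(\Omega_1)}\le CW^{d/2}\,W^{2d-1}/T.
\]
The average on the left is within $W^{-d-4}$ of $\Pi V$. Dividing by $a_n$, we see that for large $W$ each $e_n$ with $n\in\mathcal J$ is within $1/2$ of $\Pi V$. Its projection onto $\Pi V$ then has squared norm at least $3/4$. Summing over the orthonormal system gives $\dim V\ge\frac34\#\mathcal J$.
\end{proof}

For these parameters with $T=W^{4d+3}$, Theorem~\ref{thm:main} needs $O(W^d\log^2W)$ solves. The count~\eqref{eq:count} is thus sharp up to logarithms in the class of problems it covers.

\end{document}
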